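\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ks}{\mathcal K}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Spin}{\mathit{Spin}}
\newenvironment{result}[1]{\par\medskip\noindent\textbf{(#1)}\ \itshape}{\par\medskip}

\begin{document}

\title{Minimal Inflation of Hamiltonian Systems:\\
The Spinning Top in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An inflation gives a Hamiltonian system global canonical coordinates by adding degrees of freedom that reappear as constants of motion. We show that if a closed configuration space can be inflated at all, then one additional degree of freedom is both sufficient and necessary. For the spinning top on $SO(m)$ we construct such an inflation for every $m\ge3$, by real analytic formulas and without a double cover. The known embeddings of $SO(m)$ need about $m/2$ additional coordinates. Our transformation mixes coordinates and momenta, and in general it must: a point transformation with one additional coordinate exists exactly for $m=3,4,8$.
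\end{abstract}

\section{Introduction}

A closed configuration space $Q$ of dimension $n$ has no global chart, so globally valid canonical equations need more than $n$ coordinates. Dullin \cite{Dullin} obtained such equations from a point transformation to $n+k$ coordinates, which he called an inflation. The $k$ constraints and their conjugate momenta become constants of motion of the new Hamiltonian. His main application, also found by Kozlov \cite{Kozlov}, is the spinning top in Euler parameters, where $k=1$.

It is stated in \cite{Dullin} that $k=1$ also suffices for $Q=SO(m)$, $n=m(m-1)/2$, because Cayley's map identifies $SO(m)$ with $\R P^n$. This identification fails for $m\ge4$, since the third rational cohomology group of $SO(m)$ is nonzero and that of $\R P^n$ vanishes. The question of how many excessive coordinates the top needs is therefore not settled there. Matrix entries give $k=m(m+1)/2$. The best general value we know of comes from the embeddings of compact Lie groups due to Rees \cite{Rees}, see also \cite{WW}. They have trivial normal bundle, and for $SO(m)$ his method gives $k=\lceil m/2\rceil$.

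We bring this number down to its minimum $k=1$. The idea is to let the configuration space cross itself, and to keep the constraint momentum so large that the new momenta tell the sheets apart. Section 2 describes the method and determines all $Q$ that can be inflated. Section 3 gives the formulas for the top. Section 4 shows that point transformations reach $k=1$ only for $m=3,4,8$.

\section{Inflation by One Degree of Freedom}

Let $Q$ be closed and connected, with $n\ge1$. An \emph{inflation} with $k$ excessive degrees of freedom is a canonical embedding
\begin{equation}
\Psi:T^*\hat Q\times\R^{2k}\to\R^{2n+2k},\qquad (q,p,c_q,c_p)\mapsto(\Qb,\Pb),
\end{equation}
where $\hat Q$ is a finite connected covering of $Q$. Its image $\Omega$ is open, and any Hamiltonian $\Hs(q,p)$ becomes a function $\Ks(\Qb,\Pb)$ on $\Omega$. Since $\Psi$ is canonical, $c_q$ and $c_p$ are constants of motion of $\Ks$. Solutions of $\Ks$ project to solutions of $\Hs$, and each solution of $\Hs$ is obtained for its whole lifetime.

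If $\Psi$ is induced by an embedding $\hat Q\times\R^k\to\R^{n+k}$, we speak of a \emph{point inflation}. Euler parameters $\xi$ are the case $\hat Q=S^3$, $c_q=\log|\xi|$.

For $k=1$ we compose $\Psi$ from three maps, which depend on a small $\delta>0$ and a large $\kappa>0$. The first is
\begin{equation}\label{strip}
s=\delta\tanh(c_qe^{-c_p}),\qquad
\sigma_0=\delta^{-1}e^{c_p}\cosh^2(c_qe^{-c_p}).
\end{equation}
It is a diffeomorphism of the plane onto the half strip $|s|<\delta$, $\sigma_0>0$, and $ds\wedge d\sigma_0=dc_q\wedge dc_p$.

For the second map choose a Riemannian metric, and let $\phi^t$ be the flow of $h=\kappa(1+|p|^2)$. It is complete because $\hat Q$ is closed. We keep $s$ and put
\begin{equation}\label{shear}
(\tilde q,\tilde p)=\phi^{-s}(q,p),\qquad \sigma=\sigma_0+h(q,p).
\end{equation}
This is the time-one map of the Hamiltonian $-sh$, so it is canonical. Since $|\tilde p|=|p|$, the two maps together embed all of $T^*\hat Q\times\R^2$ in the cone
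\[
C=\{(\tilde q,\tilde p,s,\sigma):\ |s|<\delta,\ \sigma>\kappa|\tilde p|\}.
\]

The third map has to embed $C$ in $\R^{2n+2}$. Suppose that $\iota(\tilde q,s)\in\R^{n+1}$ is a local diffeomorphism for small $|s|$. Suppose also that the immersed hypersurface $s=0$ has no \emph{self-tangency}, that is, no two distinct points with the same image and the same tangent hyperplane. Define
\begin{equation}\label{lift}
\Qb=\iota(\tilde q,s),\qquad (\tilde p,\sigma)=(D\iota)^t\,\Pb .
\end{equation}
Then $\Pb\,d\Qb=\tilde p\,d\tilde q+\sigma\,ds$.

Although $\iota$ need not be injective, (\ref{lift}) is injective on $C$ for suitable $\delta$ and $\kappa$. To see this put $\eta=\tilde p/\sigma$. The map $(\tilde q,s,\eta)\mapsto(\Qb,\Pb/|\Pb|)$ is a local diffeomorphism into $\R^{n+1}\times S^n$. On the compact set $s=0$, $\eta=0$ the vector $\Pb$ is normal to the hypersurface, so the map is injective there. It is therefore injective on a neighbourhood $|s|<\delta$, $|\eta|<1/\kappa$. Finally $|\Pb|$ determines $\sigma$.

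A more general choice of the third map gives the following result.

\begin{result}{A}
A closed connected manifold $Q$ has an inflation if and only if $T\hat Q\otimes\mathbb C$ is trivial for some finite covering $\hat Q$. In that case the least possible $k$ is exactly $1$. The inflation with $k=1$ can be chosen so that
\begin{enumerate}
\item every level set of $(c_q,c_p)$ is a copy of $T^*\hat Q$ that is closed in $\R^{2n+2}$;
\item $\Pb\,d\Qb=p\,dq$ on the invariant hypersurface $c_q=0$.
\end{enumerate}
\end{result}

The condition is necessary, because the derivative of $\Psi$ along the zero section trivializes $(T\hat Q\otimes\mathbb C)\oplus\mathbb C^k$ as a symplectic, and hence as a complex, vector bundle. A stably trivial complex bundle of rank $n$ over an $n$-manifold is trivial.

Conversely, let $T\hat Q\otimes\mathbb C$ be trivial. By the theorem of Gromov and Lees \cite{PDR,Lees}, $\hat Q$ has a Legendrian immersion in $(\R^{2n+1},dz+y\,dx)$, and a generic such immersion is an embedding. By the Legendrian neighbourhood theorem \cite{Geiges}, it extends to an embedding $(\tilde q,s,\eta)\mapsto(x,y,z)$ of a set $|s|<\delta$, $|\eta|<1/\kappa$, with $dz+y\,dx=ds+\eta\,d\tilde q$. Then $\Qb=(x,z)$, $\Pb=(\sigma y,\sigma)$ embeds $C$ and preserves the canonical 1-form, so it can replace (\ref{lift}).

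With either choice, $|\Pb|\ge{\rm const}\cdot\sigma>{\rm const}\cdot h$ on a level set of $(c_q,c_p)$. The level set is thus properly embedded, which is property 1. Property 2 holds because $c_q=0$ means $s=0$, and then $(\tilde q,\tilde p)=(q,p)$.

Finally suppose $k=0$. The form $\Psi^*(\Pb\,d\Qb)-p\,dq$ is closed. Let $\alpha$ be its restriction to the zero section. Then $\Psi$ maps the graph of $-\alpha$ to a closed embedded Lagrangian submanifold of $\R^{2n}$ on which $\Pb\,d\Qb$ is exact. Gromov \cite{Gromov} proved that there is no such submanifold. This proves (A).

\subsection*{The Plane Pendulum}

The mechanism can be seen for $Q=S^1$, immersed as a figure eight:
\[
\iota(q,s)=(\sin q-2s\cos2q,\ \sin2q+s\cos q).
\]
For $s=0$ the hanging position $q=0$ and the upright position $q=\pi$ both give $\Qb=0$. The corresponding momenta are
\[
\Pb=\tfrac15(p-2\sigma,\ 2p+\sigma)\qquad\text{and}\qquad
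\Pb=\tfrac15(-p-2\sigma,\ 2p-\sigma).
\]
If $\sigma>2|p|$, the sign of the second component decides between them. For $\kappa\ge1$ the map (\ref{shear}) enforces this inequality at every energy.

\section{The Spinning Top in $m$ Dimensions}

Let $g\in SO(m)$, $m\ge3$, be the attitude of the body and $L\in\so(m)$ its angular momentum in the body frame. With $\langle A,B\rangle=-\frac12{\rm tr}\,AB$, inertia operator $\Theta$ and potential $V$, the Hamiltonian is
\begin{equation}\label{top}
\Hs=\tfrac12\langle L,\Theta^{-1}L\rangle+V(g).
\end{equation}
A Lie group is parallelizable, so (A) applies, but its proof gives no formula. We now construct a polynomial $\iota$ directly.

Put $r=\lfloor m/2\rfloor$ and $E_j=e_{2j}e_{2j-1}^t-e_{2j-1}e_{2j}^t$ for $j=1,\dots,r$. These matrices generate a maximal torus $\mathbb T$. For fixed $j$ define
\[
\zeta_a=(g_{a,2j-1}-i\,g_{a,2j})^a,\qquad \zeta_{-a}=\bar\zeta_a,\qquad a=1,\dots,m,
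\]
and the real polynomials
\begin{equation}
x_j=\sum_a\frac{\zeta_a}{ia},\qquad
y_j=\sum_{a+b\ne0}\frac{\zeta_a\zeta_b}{i(a+b)},
\end{equation}
where $a,b$ run through $\pm1,\dots,\pm m$. On a coset $g\exp(\sum\theta_lE_l)$ they depend on $\theta_j$ only. Denoting $\partial/\partial\theta_j$ by a prime, we have $\zeta_a'=ia\zeta_a$, and so
\[
x_j'=\sum_a\zeta_a,\qquad y_j'=(x_j')^2-\sum_a|\zeta_a|^2 .
\]
The last sum is positive because the columns of $g$ are nonzero. Hence $x_j'$ and $y_j'$ never vanish together.

We now nest these $r$ plane curves. Starting from $w_r=s$, put
\begin{equation}\label{nest}
X_j=x_j-\varepsilon w_jy_j',\qquad w_{j-1}=y_j+\varepsilon w_jx_j',\qquad j=r,\dots,1 .
\end{equation}
Let $b$ be a constant larger than all $1+|x_j|$ and $1+|y_j|$. For small $\varepsilon>0$ and $|s|\le1$, induction gives $|w_j|<b$ and $|X_j|<b$. The Jacobian of the step $(\theta_j,w_j)\mapsto(X_j,w_{j-1})$ is
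\[
\varepsilon\left(x_j'^2+y_j'^2+\varepsilon w_j(x_j''y_j'-x_j'y_j'')\right),
\]
which by compactness is positive everywhere for small $\varepsilon$. On each coset the map $(\theta_1,\dots,\theta_r,s)\mapsto(X_1,\dots,X_r,w_0)$ is the composition of these steps. It follows that $(g,s)\mapsto(g\mathbb T,X,w_0)$ is a local diffeomorphism.

The numbers $\rho_j=2bj+X_j$ satisfy $0<\rho_1<\dots<\rho_r$, so $\sum\rho_jE_j$ is a regular element of $\so(m)$. At such elements $(g\mathbb T,\rho)\mapsto g(\sum\rho_jE_j)g^t$ is a local diffeomorphism into $\so(m)$. Therefore
\begin{equation}\label{iota}
\iota(g,s)=\Bigl(\sum_{j=1}^r(2bj+X_j)\,gE_jg^t,\ \ w_0\Bigr)+W(g)\ \in\ \so(m)\times\R=\R^{n+1}
\end{equation}
is a local diffeomorphism for $W=0$. It remains one when $W$ is a polynomial of degree at most $3$ in the entries of $g$ with small coefficients.

For almost every such $W$ there is no self-tangency. Given $g\ne g_*$, take an affine function $\tau$ with $\tau(g)=0$ and $\tau(g_*)=1$. The polynomials $(1-\tau)^2A_0+\tau^2A_1$, with $A_0,A_1$ affine, have arbitrary values and first derivatives at the two points. Equality of the images is $n+1$ conditions, and equality of the tangent hyperplanes is $n$ more. So the triples $(g,g_*,W)$ with a self-tangency form a submanifold of codimension $2n+1$. As $(g,g_*)$ has only $2n$ parameters, its projection to the space of all $W$ has measure zero.

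Finally, for the bi-invariant metric the flow of $h$ is $\phi^t(g,L)=(g\exp(2\kappa tL),L)$. Substituting into (\ref{strip})--(\ref{lift}), we have proved:

\begin{result}{B}
Let $m\ge3$. Choose in turn $\varepsilon$ small, $W$ small and outside a null set, $\delta$ small and $\kappa$ large. With $s,\sigma_0$ from (\ref{strip}), $\iota$ from (\ref{iota}) and $\tilde g=g\exp(-2\kappa sL)$, the equations
\begin{gather*}
\Qb=\iota(\tilde g,s),\qquad
\Pb\cdot\partial_s\iota(\tilde g,s)=\sigma_0+\kappa(1+\langle L,L\rangle),\\
\Pb\cdot\frac{d}{dt}\Big|_{t=0}\iota(\tilde ge^{tA},s)=\langle L,A\rangle\qquad\text{for all }A\in\so(m)
\end{gather*}
define a real analytic canonical diffeomorphism of $T^*SO(m)\times\R^2$ onto an open set $\Omega\subset\R^{2n+2}$. On $\Omega$ the top has the nonsingular Hamiltonian
\[
\Ks(\Qb,\Pb)=\tfrac12\langle L,\Theta^{-1}L\rangle+V\bigl(\tilde g\exp(2\kappa sL)\bigr),
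\]
with the constants of motion $s$ and $\sigma_0$.
\end{result}

To evaluate $\Ks$, one takes the solution $(\tilde g,s)$ of the polynomial equation $\iota=\Qb$ for which $|s|<\delta$ and $\Pb\cdot\partial_s\iota>\kappa|L|$. There is exactly one for each point of $\Omega$. Since $\hat Q=SO(m)$, periodic orbits keep their periods. Even for $m=3$ this differs from Euler parameters, which double the period of a noncontractible orbit.

\section{Inflation by Point Transformations}

We start with a simple point inflation that has $k=m$. Consider the pairs $(X,v)\in\so(m)\times\R^m$ with $\det(v,Xv,\dots,X^{m-1}v)>0$. Orthonormalizing these columns, as in the method of Lanczos \cite{Lanczos}, gives $g\in SO(m)$. Then $v=b_0ge_1$ with $b_0>0$, and $g^tXg$ is skew and tridiagonal with positive subdiagonal entries $b_1,\dots,b_{m-1}$. Every choice of $g$ and positive $b_j$ occurs exactly once. With $c_q=(\log b_j)$ we obtain an embedding
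\begin{equation}\label{lanczos}
SO(m)\times\R^m\hookrightarrow\R^{n+m}.
\end{equation}
If $(Y,w)$ are the momenta of $(X,v)$, the inflated Hamiltonian is (\ref{top}) with $L=g^t([X,Y]+wv^t-vw^t)g$. As with Euler parameters, the rotations of space act linearly on the new coordinates.

For $m=4$ and $m=8$ one can do much better. Identify $\R^m$ with the quaternions or the octonions. Every rotation is uniquely a rotation fixing $1$ followed by left multiplication with a unit vector, so $SO(m)\cong SO(m-1)\times S^{m-1}$. Using (\ref{lanczos}) for $m-1$ we get
\[
SO(m)\times\R\ \cong\ SO(m-1)\times(\R^m\setminus0)\ \subset\
\bigl(SO(m-1)\times\R^{m-1}\bigr)\times\R\ \hookrightarrow\ \R^{n+1}.
\]
Apart from Euler parameters, these are the only cases.

\begin{result}{C}
Let $m\ge3$.
\begin{enumerate}
\item $SO(m)$ has a point inflation with $k=1$ if and only if $m\in\{3,4,8\}$. For all other $m$, neither $SO(m)$ nor $\Spin(m)$ embeds smoothly in $\R^{n+1}$.
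\item For $m\ge17$, the least $k$ of a point inflation in which left multiplication becomes a linear action of $\Spin(m)$ is $k=m$.
\end{enumerate}
\end{result}

Only the lower bounds remain to be proved, and we begin with the second. By Weyl's formula, adding a fundamental weight to the highest weight strictly increases the dimension. For $m\ge17$, all fundamental representations other than $\R^m$ and $\so(m)$ have dimension above $m(m+1)/2$. So do those with highest weights $\varpi_1+\varpi_2$ and $2\varpi_2$, of dimensions $m(m^2-4)/3$ and $m(m+1)(m+2)(m-3)/12$. The traceless symmetric matrices, with highest weight $2\varpi_1$, have dimension $m(m+1)/2-1$.

Hence for $k<m$ the nontrivial part of $\R^{n+k}$ is one skew matrix, or one traceless symmetric matrix, or at most $m/2$ vectors. In each case every point is fixed by a nontrivial rotation. This is impossible on $\hat Q\times\R^k$, which proves statement 2.

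For statement 1, let $G$ be $SO(m)$ or $\Spin(m)$ with $m\ge5$, $m\ne8$, and assume that $G\subset S^{n+1}$. We use the two sides of $G$ to factor its identity map, and then rule out the factors by $K$-theory.

\subsection*{Two Maps of Degree Zero}

Let $A$ and $B$ be the closures of the two components of $S^{n+1}\setminus G$. By Alexander duality, $H^n(A;\mathbb Q)=H^n(B;\mathbb Q)=0$. Remove a small open ball that meets $G$ in an equatorial disc away from the unit element, and call the remaining parts $A_0,B_0,G_0$.

Glue the trivial principal $G$-bundles over $A_0$ and $B_0$, using the inclusion $G_0\to G$ as transition function. The base $A_0\cup B_0$ is a closed ball, so the resulting bundle is trivial. This means that there are maps $f:A_0\to G$ and $f':B_0\to G$ with
\begin{equation}\label{factor}
f(g)f'(g)=g\qquad\text{for }g\in G_0 .
\end{equation}
Extend them to $A$ and $B$ by retracting the removed half balls, and restrict them to $G$. The resulting maps $f,f':G\to G$ have degree zero, because they factor through $A$ and $B$. After inserting a constant and its inverse in (\ref{factor}), both fix the unit element. If $G=SO(m)$, we lift them to $\Spin(m)$, which has the same rational cohomology.

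This cohomology is an exterior algebra on $r$ primitive generators of degree less than $n$. Let $E$ be its space of indecomposables, that is, classes of positive degree modulo products. Let $F$ be the endomorphism of $E$ induced by $f$. Restriction to $G_0$ is injective in degrees below $n$, so by (\ref{factor}) the map $f'$ induces $1-F$. The degrees of $f$ and $f'$ are $\det F$ and $\det(1-F)$. Thus $F$ \emph{preserves the grading and has both $0$ and $1$ as eigenvalues.}

\subsection*{An Invariant Lattice}

By transgression, $E$ is also the space of indecomposable Weyl-invariant polynomials in the coordinates $t_1,\dots,t_r$ of the torus. From now on, degree means polynomial degree. A basis of $E$ consists of the classes
\[
v_j=\frac2{(2j)!}\sum_it_i^{2j},\qquad 1\le j\le\lfloor (m-1)/2\rfloor,
\]
together with $\chi=t_1\cdots t_r$ if $m=2r$. We write $v_j^*,\chi^*$ for the dual basis.

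A representation $\rho$ defines a class in $K^{-1}(\Spin(m))$. The image of its Chern character in $E$ is $c(\rho)=\sum(e^\omega-1)$, summed over the weights $\omega$ of $\rho$. Hodgkin's theorem \cite{Hodgkin} says that $K^*(\Spin(m))$ is the exterior algebra over $\Z$ on the classes of the fundamental representations. Their images $c(\rho)$ are therefore a basis of a lattice $\Gamma\subset E$, which is the image of all of $K^{-1}$. By naturality, $F\Gamma\subset\Gamma$. In particular, whenever $v_j$ is the only generator of its degree, $Fv_j=\tau_jv_j$ with $\tau_j\in\Z$.

Put $\ell_a=\sum_ja^{2j-1}v_j$. Take the logarithm of $\prod(1+ze^\omega)$ over the weights of $\mathbb C^m$ and discard products. This gives
\[
\sum_{a\ge1}c(\Lambda^a\mathbb C^m)\,z^a=(1+z)^m\sum_{a\ge1}(-1)^{a-1}\ell_a\,z^a .
\]
So for every $N$, the classes of the first $N$ exterior powers span the same group as $\ell_1,\dots,\ell_N$.

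This settles odd $m$. The square of the spin representation $\Delta$ is a sum of exterior powers, and $c(\Delta\otimes\Delta)=2^{r+1}c(\Delta)$. Hence $\Gamma$ lies in the span of the $\ell_a$ over $\Z[\frac12]$. Since $a^{2j-1}\equiv a \pmod 3$, all coordinates of a vector of $\Gamma$ are congruent modulo $3$. Applied to $F\ell_1=\sum\tau_jv_j$, this shows that $0$ and $1$ cannot both be eigenvalues.

\subsection*{Even Dimensions}

Now let $m=2r$ with $r=3$ or $r\ge5$. The half-spin representations have the characters $2^{r-1}\bigl(\prod\cosh(t_i/2)\pm\prod\sinh(t_i/2)\bigr)$. Their classes are $\gamma_\pm=\sum d_jv_j\pm\chi/2$, where
\[
\sum_{j\ge1} d_j\frac{x^{2j-1}}{(2j-1)!}=2^{r-3}\tanh\frac x2,\qquad
d_j=2^{r-3}(4^j-1)\frac{B_{2j}}j .
\]
Let $\nu$ be the $2$-adic valuation. The Bernoulli numbers have $\nu(B_{2j})=-1$, so
\begin{equation}\label{val}
\nu(d_j)=r-4-\nu(j).
\end{equation}
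Every $w\in\Gamma$ is uniquely of the form $\sum_{a\le r-2}n_a\ell_a+n_+\gamma_++n_-\gamma_-$ with integer coefficients. Define two linear forms modulo $2$ by $\lambda(w)=\sum an_a$ and $\mu(w)=n_++n_-$. Then, on $\Gamma$ and modulo $2$,
\begin{equation}\label{forms}
2\chi^*\equiv\mu,\qquad
\begin{cases}
v_j^*\equiv\lambda&\text{if }\nu(d_j)>0,\\
v_j^*\equiv\lambda+\mu&\text{if }\nu(d_j)=0,\\
2^{-\nu(d_j)}v_j^*\equiv\mu&\text{if }\nu(d_j)<0.
\end{cases}
\end{equation}
Eigenforms of $F$ with the same nonzero reduction have eigenvalues of the same parity. For $r=3$ the three generators have different degrees, and their eigenforms in (\ref{forms}) all reduce to $\mu$. This excludes $r=3$, and we assume $r\ge5$.

We need a second description of $\Gamma$. Put $u=4\sinh^2(x/2)$. For $w\in E$, let $P_w(u)$ be the polynomial of degree at most $r-2$ with
\[
P_w(u)\equiv2\coth\frac x2\ \sum_jv_j^*(w)\frac{x^{2j-1}}{(2j-1)!}\pmod{u^{r-1}}.
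\]
For $w=\gamma_\pm$ it is the constant $2^{r-2}$. For $w=\ell_a$, $a\le r-2$, it is $(u+4)\sinh(ax)/\sinh x$, and the quotient $\sinh(ax)/\sinh x$ is a monic integer polynomial in $u$ of degree $a-1$. Hence
\begin{equation}\label{integral}
P_w\in\Z[u],\qquad P_w(-4)=2^{r-2}(n_++n_-)\qquad\text{for }w\in\Gamma .
\end{equation}
For $w=v_j$ it is a nonzero multiple of the truncation of $u^{j-1}U_j$, where
\[
U_j=\Bigl(\frac{x}{2\sinh(x/2)}\Bigr)^{2j-1}\cosh\frac x2=1+a_1u+a_2u^2+\cdots .
\]
From $\log U_j=\frac{2-j}{12}x^2+\frac{j-8}{1440}x^4+\cdots$ and $x^2=u-u^2/12+\cdots$ we find
\begin{equation}\label{coeff}
a_1=\frac{2-j}{12},\qquad 240a_2=120a_1^2-22a_1-1 .
\end{equation}
The contradiction follows from two facts.

\medskip\noindent
\emph{(i) All $\tau_j$ with $2j\ne r$ have the same parity.}

For $r\ge7$, (\ref{val}) is positive for all $j\le r-1$, so every $v_j^*$ reduces to $\lambda$.

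For $r=5$, the indices $j=1,2,3,4$ give $\lambda,\lambda+\mu,\lambda,\mu$. All three nonzero elements of the span of $\lambda$ and $\mu$ are thus eigenforms, and $F$ acts on this span as a scalar.

For $r=6$, the indices $j=1,2,5$ give $\lambda$. Since $u^3=(u+4)(u^2-4u+16)-4\cdot2^4$, there is $w\in\Gamma$ with $n_+=n_-=-2$ and $P_w=u^3$. It has no $\chi$-component, and $u^3\equiv u^3U_4+\frac16u^4U_5$ modulo $u^5$. Therefore $P_{Fw}=\tau_4u^3+\frac16(\tau_5-\tau_4)u^4$. By (\ref{integral}), $\tau_5-\tau_4$ is even.

\medskip\noindent
\emph{(ii) If $w\in\Gamma$ is homogeneous of degree $r$, then $\lambda(w)=\mu(w)=0$.}

First, $\lambda(w)\equiv v_1^*(w)=0$. If $r$ is odd, then $P_w=0$, and (\ref{integral}) gives $\mu(w)=0$.

If $r=2j$, then $P_w$ is the truncation of $\alpha u^{j-1}U_j$ for some integer $\alpha$. As $4^{j-1}=2^{r-2}$, (\ref{integral}) gives $\mu(w)\equiv\alpha$. Because $j\ge3$, the terms in $u^j$ and $u^{j+1}$ survive the truncation, so $\alpha a_1$ and $\alpha a_2$ are integers. If $\alpha$ were odd, $a_1$ and $a_2$ would have odd denominators, and the second equation of (\ref{coeff}) would fail modulo $2$.

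\medskip
By (i), after replacing $F$ by $1-F$ if necessary, all $\tau_j$ with $2j\ne r$ are even. The eigenvalue $1$ must then occur in degree $r$. So there is a form
\[
\varphi=\alpha\,v_{r/2}^*+\beta\cdot2\chi^*\qquad\text{with}\qquad \varphi\circ F=\varphi,\quad \varphi(\Gamma)=\Z,
\]
where the first term is absent for odd $r$. For even $r$ we have $\nu(d_{r/2})>0$. Evaluating $\varphi$ on $\ell_1$ and $\gamma_+$ shows that $\alpha$ and $\beta$ have odd denominators, and (\ref{forms}) gives $\varphi\equiv\alpha\lambda+\beta\mu$.

Choose $w_0\in\Gamma$ with $\varphi(w_0)=1$, and put
\[
w=\prod_{2j\ne r}(F-\tau_j)\,w_0 .
\]
This vector lies in $\Gamma$ and is homogeneous of degree $r$, so $\varphi(w)$ is even by (ii). But $\varphi(w)=\prod(1-\tau_j)$ is odd. This contradiction completes the proof of (C).

\section{Discussion}

The value $k=1$ announced in \cite{Dullin} for $SO(m)$ is attained for every $m$ and is optimal. The point transformations used there can attain it only for $m=3,4,8$. For the other $m$, the least $k$ of a point inflation lies between $2$ and $\lceil m/2\rceil$, and we have not determined it.

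The closest earlier work on the number of coordinates is that of Rees \cite{Rees}, which Walker and Wood \cite{WW} improved for the symplectic and unitary groups. Our use of adjoint orbits in (\ref{iota}) is taken from Rees. He embeds the torus fibres by means of a faithful representation, whereas we only immerse them, which needs a single extra dimension. Treatments of the rigid body with redundant coordinates and Dirac brackets are compared in \cite{Deriglazov}.

Several ingredients are classical. Separating the sheets of a wave front by their normals is a basic construction of contact geometry, and (A) combines the maps (\ref{strip}) and (\ref{shear}) with the quoted theorems of that subject. The existence of an immersion of $SO(m)$ in $\R^{n+1}$ follows from Hirsch \cite{Hirsch}. Section 3 supplies a formula, and the subtraction of a mean value in $y_j'$ is in the spirit of convex integration \cite{PDR}. Statement 2 of (C) can also be extracted from the classification of principal isotropy groups \cite{Hsiang}. The lattice computation for statement 1 is related to the study of product decompositions of Lie groups up to homotopy, see \cite{HK}. The factorization (\ref{factor}) is what connects such questions with embeddings.

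The minimal dimension has a cost. The Hamiltonian in (B) is evaluated by solving a polynomial equation, and we have not optimized the constants or studied the numerical conditioning. When simple formulas matter more than dimension, (\ref{lanczos}) may be preferable, and for $m\ge17$ no point inflation with linear rotational symmetry is smaller.

\end{document}
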